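# A short proof of the asymptotic count of minimally $d$-rigid graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruda and Peled proved that there are $(\kappa_d+o(1))^n n^{dn}$ minimally $d$-rigid graphs on $n$ labelled vertices, for an explicit constant $\kappa_d$. We give a short, self-contained proof. The upper bound is an instance of the BK inequality. The lower bound is a first-moment calculation in the random graph process, combined with an elementary estimate for the rank of the rigidity matrix of a graph of large girth. The proof uses no cores, no parking functions, and no earlier result on the rigidity or orientability of random graphs.

## 1. Introduction

Fix $d\ge2$, and let $M_n$ be the number of minimally $d$-rigid graphs on $[n]=\{1,\dots,n\}$. Let $X$ denote a Poisson variable with mean $\lambda$, and let $\lambda^*$ be the unique $\lambda>0$ with $\mathbb E[X\mid X\ge d+1]=2d$. Put

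$$\kappa=\kappa_d=\frac{e^{-\lambda^*/2}}{d!\,\bigl(1-\lambda^*/(2d)\bigr)}.$$

**Theorem** (Gruda and Peled [5, Theorem 1.1])**.** *For every fixed $d\ge2$, as $n\to\infty$,*

$$M_n=(\kappa+o(1))^n\,n^{dn}.$$

### Previous proofs

The proof in [5] splits a graph into its $(d+1)$-core and the remaining "mantle". It counts the two parts separately and then optimizes over the size of the core. It imports four substantial results:

- Peled's theorem that $G(n,c/n)$ is, with high probability, independent in the rigidity matroid below the orientability threshold [10]. Its proof uses local weak limits, unbounded operators on infinite frameworks, and a recursion on Galton–Watson trees. The case $d=2$ is due to Kasiviswanathan, Moore and Theran [7].
- The theorem on the size and density of the core of a random graph [6, 11].
- The Pittel–Wormald enumeration of graphs with a minimum degree constraint [12].
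- The Angel–Kolesnik enumeration of minimally susceptible graphs [1].

In addition, it develops a large-deviation estimate for generalized parking functions, two diagonal arguments, and an interpolation by $1$-extensions.

Gruda and Peled also report an earlier proof, in Gruda's Master's thesis, based on the conditional uniformity of the $((d+1)+d)$-core of $G(n,p)$. We know that proof only from its description in [5].

### What is new

We prove the Theorem in full without any of these inputs. From rigidity theory we need only the standard description of rigidity by the rank of a matrix. All other tools are textbook facts, such as Hall's theorem and the Chernoff bound. The proof has three new steps.

1. **The constant is a minimum.** We have $\kappa=\min_{\lambda>0}e^{\lambda/2}\lambda^{-d}\,\mathbb P(X\ge d)$. In this form the upper bound follows in a few lines, and in the sharper form $M_n=O(\kappa^nn^{dn})$ (Section 2).
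2. **A deterministic rank estimate.** Every graph with bounded degrees, large girth and an orientation with out-degrees at most $d$ is almost independent in the rigidity matroid. The proof multiplies half of the rigidity matrix by a complex number of modulus one (Lemma 3). This replaces [10].
3. **A first moment used backwards.** At some time the random graph process must contain a maximal set $S$ spanning exactly $d|S|$ edges. So the expected number of such sets cannot be small, and this forces the matching lower bound (Section 4). Neither the time nor the size of $S$ has to be known in advance.

We do not reprove the additional results of [5] on cores, mantles and typical structure, since the Theorem no longer depends on them.

**Borrowed ideas.** Inequality (2) is a special case of the van den Berg–Kesten inequality [3], and we prove it by McDiarmid's edge-splitting argument [9]. Estimating the rigidity rank from local spectral data is the approach of Peled [10], following Bordenave, Lelarge and Salez [4]. He treats regular graphs of large girth and random graphs with a given degree distribution. Controlling small eigenvalues by a determinant is an idea of Lück [8]. The double count in Lemma 4 follows [5, Lemmas 2.1 and 2.8], and we include its short proof.

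### Conventions

Put $D=\binom{d+1}2$ and $m_n=dn-D$. Implied constants depend only on $d$.

Given a graph $G=(V,E)$ and points $x_v\in\mathbb R^d$, the *rigidity matrix* has one row for each edge and $d$ columns for each vertex. The row of $uv$ has $x_u-x_v$ in the columns of $u$, has $x_v-x_u$ in the columns of $v$, and is zero elsewhere. Let $\operatorname{rk}G$ be its rank for generic points. This is at least its rank for any other choice of points. Call $G$ *independent* if $\operatorname{rk}G=|E|$. By Asimow and Roth [2], for $n>d$ we have $\operatorname{rk}K_n=m_n$, and the minimally $d$-rigid graphs on $[n]$ are exactly the independent graphs with $m_n$ edges.

Call $G$ *sparse* if every $S\subseteq V$ spans at most $d|S|$ edges. Independent graphs are sparse, because the rows of the edges inside $S$ are supported on $d|S|$ columns. Every sparse graph has an orientation with all out-degrees at most $d$. To see this, take $d$ copies of each vertex and use Hall's theorem to match every edge to a copy of one of its ends.

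## 2. The constant and the upper bound

For $\lambda>0$ define

$$\pi(\lambda)=\mathbb P(X\ge d),\qquad f(\lambda)=e^{\lambda/2}\lambda^{-d}\,\pi(\lambda).$$

**Lemma 1.** *The function $f$ is strictly decreasing on $(0,\lambda^*]$ and strictly increasing on $[\lambda^*,\infty)$, and $f(\lambda^*)=\kappa$.*

*Proof.* Let $\mu(\lambda)=\mathbb E[X\mid X\ge d+1]$. This function is strictly increasing, since $\lambda\mu'(\lambda)=\operatorname{Var}(X\mid X\ge d+1)$. From $\mu(\lambda)=\lambda\pi(\lambda)/\mathbb P(X\ge d+1)$ we get

$$\frac{\mathbb P(X=d)}{\pi(\lambda)}=1-\frac{\lambda}{\mu(\lambda)}.\tag{1}$$

Since $\pi'(\lambda)=\frac d\lambda\,\mathbb P(X=d)$, it follows that $(\log f)'=\frac12-\frac d{\mu(\lambda)}$, which has the sign of $\lambda-\lambda^*$. The left side of (1) equals $e^{-\lambda/2}/(d!\,f(\lambda))$, so setting $\lambda=\lambda^*$ gives $f(\lambda^*)=\kappa$. ∎

**Proposition 2.** $M_n=O(\kappa^nn^{dn})$.

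*Proof.* Let $n$ be large, and put $p=\lambda^*/n$ and $q=\mathbb P(\operatorname{Bin}(n-1,p)\ge d)$. We claim that for every $U\subseteq[n]$,

$$\mathbb P\bigl(G(n,p)\text{ has an orientation in which every }u\in U\text{ has out-degree}\ge d\bigr)\le q^{|U|}.\tag{2}$$

Think of each pair $uv$ as carrying a shared token, present with probability $p$, which may be given to $u$ or to $v$. *Success* means that every vertex of $U$ can be given $d$ tokens. One pair at a time, replace the shared token by two independent private tokens, one for each end, each present with probability $p$.

A replacement cannot lower the probability of success. Indeed, condition on all the other tokens. There is nothing to prove unless success is possible with the shared token and impossible without it. In that case the probability was $p$, and one extra token for a particular end suffices, so the new probability is at least $p$. When all tokens are private, the probability of success is $q^{|U|}$. This proves (2).

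A minimally $d$-rigid graph on $[n]$ has an orientation with out-degrees at most $d$. These sum to $dn-D$, so at least $n-D$ of them equal $d$. Summing (2) over all $U$ of size $n-D$ gives

$$M_n\,p^{dn-D}(1-p)^{\binom n2}\le n^Dq^{n-D}.$$

Now $q=\pi(\lambda^*)+O(1/n)$ and $(1-p)^{\binom n2}=e^{-\lambda^*n/2+O(1)}$. Hence $M_n=O(f(\lambda^*)^nn^{dn})$, and $f(\lambda^*)=\kappa$. ∎

## 3. Two lemmas on rank

The first lemma says that sparse graphs of bounded degree and large girth are almost independent.

**Lemma 3.** *For every integer $\Delta\ge1$ there is a constant $C=C(d,\Delta)$ with the following property. Let $g\ge2$ be an integer, and let $H$ be a sparse graph with $m$ edges, maximum degree at most $\Delta$, and no cycle of length at most $g$. Then*

$$m-\operatorname{rk}H\le \frac{Cm}{\log g}.$$

*Proof.* Assume $m\ge1$, and orient $H$ with out-degrees at most $d$. Greedily colour the vertices with $1,\dots,\Delta^2+1$ so that vertices at distance one or two get different colours. Place each vertex $v$ of colour $i$ at $x_v=(i,i^2,\dots,i^d)$. By the Vandermonde determinant, each vertex and its out-neighbours occupy affinely independent points.

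For $z\in\mathbb C$, let $R_z$ be the matrix whose row for the arc $u\to v$ has $x_u-x_v$ in the columns of $u$, has $z(x_v-x_u)$ in the columns of $v$, and is zero elsewhere. Thus $R_1$ is a rigidity matrix of $H$. Let $L_z=R_zR_z^*$, a positive semidefinite $m\times m$ matrix.

*Step 1: there is a $\zeta$ with $|\zeta|=1$ and $\det L_\zeta\ge1$.*

In $R_0$, rows with the same tail are linearly independent, and rows with different tails have disjoint supports. So some $m\times m$ minor of $R_0$ is a nonzero integer. The same minor of $R_z$ is a polynomial in $z$. By the maximum modulus principle, it has modulus at least $1$ at some point $\zeta$ of the unit circle. The Cauchy–Binet formula then gives $\det L_\zeta\ge1$.

*Step 2: $\operatorname{tr}L_\zeta^{\,j}=\operatorname{tr}L_1^{\,j}$ for all $j\le g$.*

Expand $\operatorname{tr}(R_\zeta R_\zeta^*)^j$ as a sum of products of entries. Each nonzero term follows a closed walk of length $2j$ in the edge–vertex incidence graph of $H$. Compared with the corresponding term for $R_1$, it gains a factor $\zeta$ for each step from an arc to its head, and a factor $\bar\zeta$ for each step in the opposite direction. The incidence graph has no cycle of length at most $2g$, so the walk traces out a tree. It therefore crosses each incidence equally often in the two directions, and the factors cancel.

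*Step 3: conclusion.*

For $|z|=1$, each row of $L_z$ has at most $2\Delta$ nonzero entries, all bounded in terms of $d$ and $\Delta$. So there is a $K=K(d,\Delta)>1$ such that $A_z=I-L_z/K$ has all its eigenvalues in $[0,1]$. The eigenvalue $1$ of $A_1$ has multiplicity $m-\operatorname{rank}R_1\ge m-\operatorname{rk}H$. By Step 2, for $1\le j\le g$,

$$\operatorname{tr}A_\zeta^{\,j}=\operatorname{tr}A_1^{\,j}\ge m-\operatorname{rk}H .$$

Together with Step 1, this gives

$$(m-\operatorname{rk}H)\log g\le\sum_{j=1}^\infty\frac{\operatorname{tr}A_\zeta^{\,j}}j=-\log\det(L_\zeta/K)\le m\log K.\qquad∎$$

The second lemma says that almost independent graphs with $dk$ edges are not much more numerous than minimally rigid graphs. Let $F_{k,r}$ be the number of graphs on $[k]$ with exactly $dk$ edges and rank at least $dk-r$.

**Lemma 4.** *If $k>d$ and $1\le r\le m_k$, then $F_{k,r}\le k^{2D}(edk/r)^{2r}M_k$.*

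*Proof.* Write $m=m_k$ and $P=\binom k2$. Let $i_j$ be the number of independent graphs on $[k]$ with $m-j$ edges, so that $i_0=M_k$.

Take such a graph with $j\ge1$, and let $W$ be the set of pairs whose addition raises its rank. The pairs outside $W$ have rank $m-j$ together, so every minimally $d$-rigid graph on $[k]$ contains at least $j$ pairs of $W$. By symmetry, a uniformly random minimally $d$-rigid graph contains any given pair with probability $m/P$. Hence $|W|\ge jP/m$.

Counting one-edge extensions in two ways gives $i_j\cdot jP/m\le m\,i_{j-1}$. Therefore $i_r\le M_k(m^2/P)^r/r!$.

Every graph counted by $F_{k,r}$ consists of an independent graph with $m-r$ edges and $r+D$ further edges. Using $r!\ge(r/e)^r$, we obtain

$$F_{k,r}\le i_r\,\frac{P^{r+D}}{r!}\le P^D\,\frac{m^{2r}}{(r!)^2}\,M_k\le k^{2D}\Bigl(\frac{edk}r\Bigr)^{2r}M_k.\qquad∎$$

## 4. The lower bound

Add the edges of $K_N$ one at a time in uniformly random order, and let $G_t$ be the graph on $[N]$ formed by the first $t$ edges. Put $\delta=1/(60d^2)$. In a graph on $[N]$, call a vertex set $S$ an *$r$-block* if

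- **(a)** $S$ spans exactly $d|S|$ edges, and every vertex outside $S$ has fewer than $d$ neighbours in $S$;
- **(b)** $|S|\ge\delta N$;
- **(c)** the subgraph induced on $S$ has rank at least $d|S|-r$.

**Lemma 5.** *There are positive integers $r=r(N)=o(N)$ such that, for large $N$, with probability at least $1/2$ some $G_t$ with $1\le t\le dN$ has an $r$-block.*

*Proof.* Let $\tau$ be the first time at which some nonempty set $S$ spans at least $d|S|$ edges. The set $[N]$ shows that $\tau\le dN$. Since edges arrive one at a time, $G_\tau$ is sparse. Let $S$ be a largest set spanning exactly $d|S|$ edges of $G_\tau$. Then $S$ is nonempty. It satisfies (a), because a vertex with at least $d$ neighbours in $S$ could be added to it.

We show that (b) and (c) each fail with probability at most $1/4$. Let $\Gamma=G_{dN}$, which contains $G_\tau$. Any $j$ given pairs all lie in $\Gamma$ with probability at most $\bigl(dN/\binom N2\bigr)^j\le(3d/N)^j$.

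If (b) fails then, as $d\ge2$, some set of size $k$ with $1\le k<\delta N$ spans at least $2k$ edges of $\Gamma$. This has probability at most

$$\sum_{1\le k<\delta N}\Bigl(\frac{eN}k\Bigr)^k\Bigl(\frac{ek}4\Bigr)^{2k}\Bigl(\frac{3d}N\Bigr)^{2k}\le\sum_{k\ge1}(12d^2\delta)^k=\frac14 .$$

For (c), let $Y$ be the maximum of $|E(H)|-\operatorname{rk}H$ over all sparse subgraphs $H$ of $\Gamma$. Fix $\Delta$ and $g$. Delete from $\Gamma$ all edges at vertices of degree greater than $\Delta$. There are at most $\sum_v\deg(v)(\deg(v)-1)/\Delta$ of these. Also delete one edge from each remaining cycle of length at most $g$. Lemma 3 applies to what is left of any sparse subgraph. Adding its bound to the expected numbers of deleted edges gives

$$\mathbb EY\le\frac{9d^2N}\Delta+\sum_{j=3}^g(3d)^j+\frac{C(d,\Delta)\,dN}{\log g}.$$

Divide by $N$ and let $N\to\infty$, then $g\to\infty$, then $\Delta\to\infty$. This shows that $\mathbb EY=o(N)$. Take $r=\lfloor4\,\mathbb EY\rfloor+1$. Since $G_\tau[S]$ is a sparse subgraph of $\Gamma$, condition (c) can fail only if $Y>r$. By Markov's inequality this has probability at most $1/4$. ∎

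**Proof of the Theorem.** By Proposition 2, only the lower bound remains.

*The first moment.* By Lemma 5 and the pigeonhole principle, for each large $N$ there are non-random integers $t=t(N)$ and $k=k(N)$ such that $G_t$ has an $r$-block of size $k$ with probability at least $1/(2dN^2)$. Here $\delta N\le k\le N$ and $dk\le t\le dN$. Put

$$p=t\Big/\binom N2,\qquad\lambda=kp,\qquad q=\mathbb P(\operatorname{Bin}(k,p)\ge d).$$

Then $2d\delta^2\le\lambda\le3d$, and so $q=\pi(\lambda)(1+O(1/N))$.

The most likely number of edges of $G(N,p)$ is $t$. So $G(N,p)$ has exactly $t$ edges with probability at least $N^{-2}$, and conditionally on this it is distributed as $G_t$. Thus the expected number of $r$-blocks of size $k$ in $G(N,p)$ is at least $1/(2dN^4)$. Writing out this expectation,

$$\frac1{2dN^4}\le\binom Nk\,F_{k,r}\;p^{dk}(1-p)^{\binom k2-dk}\,(1-q)^{N-k}.$$

Since $r=o(N)$, Lemma 4 gives $F_{k,r}\le e^{o(N)}M_k$. By the definition of $f$,

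$$p^{dk}(1-p)^{\binom k2-dk}=k^{-dk}\lambda^{dk}e^{-\lambda k/2+O(1)}=k^{-dk}\Bigl(\frac q{f(\lambda)}\Bigr)^ke^{O(1)}.$$

Substituting, we arrive at

$$e^{-o(N)}\le\frac{M_k}{\kappa^kk^{dk}}\cdot\Bigl(\frac\kappa{f(\lambda)}\Bigr)^k\cdot\mathbb P\bigl(\operatorname{Bin}(N,q)=k\bigr).\tag{3}$$

*The three factors.* The first factor in (3) is $O(1)$ by Proposition 2. The second is at most $1$ by Lemma 1. The third is a probability. Hence each of the three is at least $e^{-o(N)}$. Since $k\ge\delta N$, we conclude the following.

- From the first factor, $M_k\ge\kappa^kk^{dk}e^{-o(k)}$.
- From the second, $f(\lambda)\to\kappa$. So $\lambda\to\lambda^*$ by Lemma 1, and $q\to\pi(\lambda^*)$.
- The third is at most $e^{-2N(k/N-q)^2}$ by the Chernoff bound. So $k(N)/N\to\pi(\lambda^*)>0$.

*Passing to every $n$.* Given a large $n$, take the largest $N$ with $k=k(N)\le n$. Then $n<k(N+1)$, and $k(N+1)/k(N)\to1$, so $k=n-o(n)$.

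Take a minimally $d$-rigid graph on $[k]$, and join each of the vertices $k+1,\dots,n$ to any $d$ vertices of $[k]$. The result has $m_n$ edges. It is independent, because the columns of each new vertex meet only its own $d$ rows, in a generically invertible $d\times d$ block. Therefore

$$M_n\ge M_k\binom kd^{n-k}\ge\kappa^kk^{dk}e^{-o(n)}\Bigl(\frac kd\Bigr)^{d(n-k)}=\kappa^nn^{dn}e^{-o(n)}.\qquad∎$$
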